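\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bv}{\mathbf v}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}

\begin{document}

\title[Sharp convergence rate to planar rarefaction waves]{Sharp convergence rate to planar rarefaction waves for the 3D full compressible Navier--Stokes equations}
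\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the rate at which solutions of the full compressible Navier--Stokes equations on $\mathbb R\times\mathbb T^2$ approach a planar rarefaction wave of arbitrary strength. Small $H^2$ perturbations decay uniformly like $t^{-1/4}$, and like $t^{-1/(2p)}$ if they also belong to $L^p$, $1<p\le2$. These exponents are optimal. For integrable perturbations, the distance to the Riemann solution is asymptotic to an explicit positive multiple of $t^{-1/2}\log t$. The leading term is a Gaussian hot spot, formed by the entropy produced in the fan. The proof combines energy estimates with maximum principles for anti-derivatives.
\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous, heat-conducting ideal gas in the nozzle $\Omega=\mathbb R\times\mathbb T^2$, where $\mathbb T=\mathbb R/\mathbb Z$. Its density, velocity and temperature $U=(\rho,u,\theta)$ obey
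\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P=\dv\mathcal T,\\
(\rho E)_t+\dv(\rho Eu+Pu)=\kappa\Delta\theta+\dv(\mathcal Tu).
\end{cases}
\end{equation}
Here $P=R\rho\theta$, $E=c_v\theta+\frac12|u|^2$ and $\mathcal T=\mu(\na u+(\na u)^t)+\lambda\dv u\,\mathbb I$. The constants satisfy $R,\mu,\kappa>0$, $2\mu+3\lambda\ge0$ and $\gamma>1$, and we put $c_v=R/(\gamma-1)$ and $c_p=\gamma c_v$. We prescribe
\begin{equation}\label{data}
U|_{t=0}=U_0,\qquad U\to U_\pm=(\rho_\pm,(u_{1\pm},0,0),\theta_\pm)\quad\text{as }x_1\to\pm\infty .
\end{equation}
The states $U_\pm$ have positive density and temperature, and are joined by a rarefaction wave $U^r$ of the Euler equations.

The stability of this wave is well understood. In one dimension it was proved by Matsumura and Nishihara \cite{MN86,MN92}, Liu and Xin \cite{LX}, and Nishihara, Yang and Zhao \cite{NYZ}. Planar waves were treated by Xin \cite{Xin} for scalar laws, and by Li and Wang \cite{LW} for isentropic flow on $\mathbb R\times\mathbb T$. Li, Wang and Wang \cite{LWW} proved stability for \eqref{ns} on $\Omega$, with no restriction on the wave strength. The Navier--Stokes results just listed give no rate of convergence.

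Rates are classical for scalar laws \cite{HN,Ito}. For weak waves of systems with artificial viscosity, Szepessy and Zumbrun \cite{SZ} and Liu and Yu \cite{LY} obtained pointwise estimates, and showed that the fan feeds a logarithmically growing mass into the other families. For physical viscosity, rates have appeared only recently, and again for weak waves. He, Huang, Liu and Xu \cite{HHLX1} obtained the uniform rate $t^{-1/6}$ for $H^2$ perturbations of the one-dimensional isentropic system; see \cite{HHLX2} for general systems with artificial viscosity, and Chen \cite{Chen} for a composite wave. The closest work is that of Duan, Huang, Li and Xu \cite{DHLX}. They proved that the planar solution of \eqref{ns} issuing from a weak smooth profile converges at the rate $t^{-12/25}$. They also proved stability in $\mathbb R^3$, at the rate $t^{-11/25}$, under small weighted $H^3$ perturbations of zero mass.

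In this paper we determine the exact rate in the setting of \cite{LWW}, which contains the one-dimensional problem. The strength is arbitrary, and no weights, zero-mass conditions or extra derivatives are required. There are two obstacles. The fan couples the characteristic families with a coefficient of order $1/t$ which is not small, and the quadratic terms are supercritical for $L^2$ data. We deal with both through the anti-derivatives of the characteristic components. The acoustic ones solve viscous Hamilton--Jacobi equations, up to errors that the relative entropy controls along transversal characteristics. We first bound the anti-derivatives by the maximum principle. We then recover their slopes by comparison with exact scalar solutions on a sequence of shrinking time intervals.

Several ingredients have precedents. Corrections that remove the off-diagonal viscous terms are used in \cite{DHLX,LSWX}. An exponential weight in the profile is used in \cite{DHLX}, where the part of the entropy forced by the fan is also isolated and bounded from above. Our half-line energies are a form of Glimm's interaction potential \cite{Glimm}, as are the functionals of \cite{HHLX1,HHLX2}. The scalar gradient bounds use Bernstein's method and Kruzhkov's doubling of variables; see \cite{AC} for the latter.

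To state the result, let $c=\sqrt{\gamma R\theta}$ be the sound speed and let $w_\pm=u_{1\pm}+c_\pm$. By reflection it suffices to consider a $3$-rarefaction wave. Thus $w_-<w_+$ and $U_+=\mathcal U(w_+)$, where the curve $\mathcal U(w)$ is given by
\begin{equation}\label{curve}
c=c_-+\frac{\gamma-1}{\gamma+1}(w-w_-),\quad u=(w-c,0,0),\quad\theta=\frac{c^2}{\gamma R},\quad\rho=\rho_-\Big(\frac c{c_-}\Big)^{\frac2{\gamma-1}} .
\end{equation}
The fan is $U^r=\mathcal U(w^r)$, with $w^r=\max\{w_-,\min\{x_1/t,w_+\}\}$. The smooth profile of \cite{MN92,LWW} is $\bar U=\mathcal U(\bar w)$, where $\bar w_t+\bar w\bar w_{x_1}=0$ for $t>-1$ and
\[
\bar w|_{t=-1}=\bar w_0(x_1)=\frac{w_++w_-}2+\frac{w_+-w_-}2\,k_q\int_0^{\varepsilon x_1}\frac{dy}{(1+y^2)^q}.
\]
Here $\varepsilon>0$, the number $q\ge2$ is fixed, and $k_q\int_0^\infty(1+y^2)^{-q}dy=1$. Finally, set
\begin{equation}\label{m}
\nu=2\mu+\lambda,\qquad\nu_*=\nu+\frac{(\gamma-1)^2\kappa}{\gamma R},\qquad m=\frac{4\gamma R\,\nu_*}{\gamma^2-1}\Big(\frac1{c_-}-\frac1{c_+}\Big)>0,
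\end{equation}
\[
\mathcal H(t,x_1)=\frac{m}{4\sqrt{\pi c_p\kappa\rho_-}}\,\frac{\log t}{\sqrt t}\,\exp\Big(-\frac{c_p\rho_-(x_1-u_{1-}t)^2}{4\kappa t}\Big).
\]

\begin{theorem}\label{thm}
Let $U_\pm$ be joined by a $3$-rarefaction wave of any strength. There is $\varepsilon_0>0$ such that, if $W_0=U_0-\bar U(0)$ satisfies $\varepsilon+\|W_0\|_{H^2(\Omega)}\le\varepsilon_0$, then the global solution of \eqref{ns}--\eqref{data} has the following properties. The constants $C_*$ may depend on the data, but not on $t\ge2$.

{\rm(i)} If $W_0\in L^p(\Omega)$ with $1<p\le2$, then
\[
\|(U-U^r)(t)\|_{L^\infty(\Omega)}\le C_*t^{-\frac1{2p}} .
\]
In particular, the rate $t^{-1/4}$ holds with no additional hypothesis.

{\rm(ii)} If $W_0\in L^1(\Omega)$, then
\[
\big\|\big(\rho-\rho^r+\rho_-\mathcal H,\ u-u^r,\ \theta-\theta^r-\theta_-\mathcal H\big)(t)\big\|_{L^\infty(\Omega)}\le C_*\sqrt{\frac{\log t}t}.
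\]
Consequently,
\[
\lim_{t\to\infty}\frac{\sqrt t}{\log t}\,\|(\theta-\theta^r)(t)\|_{L^\infty(\Omega)}=\frac{m\,\theta_-}{4\sqrt{\pi c_p\kappa\rho_-}} .
\]

{\rm(iii)} For each $p\in(1,2]$ there are data as in {\rm(i)} for which $\|(U-U^r)(t)\|_{L^\infty}\ge C_*^{-1}t^{-\frac1{2p}}/\log t$. Hence the exponent in {\rm(i)} is optimal.
\end{theorem}

\begin{remark}
The norm $\|W_0\|_{L^p}$ need not be small. The leading term in {\rm(ii)} does not depend on $W_0$ or $\varepsilon$, so no integrable perturbation gives a better rate. Its origin is simple. The fan produces entropy at the rate $m/t$, and the amount $\frac m2\log t$ produced before time $\sqrt t$ lies within one diffusion length of the line $x_1=u_{1-}t$.
\end{remark}

\begin{remark}
We do not treat large perturbations or the whole space $\mathbb R^3$, and we do not claim that the remainder in {\rm(ii)} is optimal.
\end{remark}

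Section~\ref{s2} collects the facts we need about the profile and its stability. Section~\ref{s3} contains the a priori estimates, and Theorem~\ref{thm} is proved in Section~\ref{s4}.

\section{Rarefaction wave}\label{s2}

From now on we write $x$ for $x_1$, and we put $\delta=1/(16q)\le1/32$. Constants $C$ depend only on the gas, on $U_\pm$ and on $q$. Constants $C_*$, and the meaning of ``$T$ large'', may also depend on $\varepsilon$, on $p$ and on the solution.

\begin{lemma}\label{prof}
{\rm(i)} For $t\ge0$ we have $0<\bar w_x\le(1+t)^{-1}$ and
\[
\|\bar w_{xx}\|_{L^1}\le C(1+t)^{-1},\qquad\|\bar w_{xx}\|_{L^2\cap L^\infty}+\|\bar w_{xxx}\|_{L^2}\le C(1+t)^{-1-4\delta}.
\]
{\rm(ii)} For $t\ge1$ we have
\[
\|\bar w-w^r\|_{L^1}\le C_*,\qquad\|\bar w-w^r\|_{L^\infty}+\|\bar w_x-w^r_x\|_{L^1}\le C_*t^{-3/4}.
\]
Moreover, $\bar w_x\le C_*t^{-4}$ for $x\le(u_{1-}+c_-/2)t$.
\end{lemma}

\begin{proof}
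The bounds on $\bar w_{xx}$, $\bar w_{xxx}$ and $\|\bar w-w^r\|_{L^1}$ follow from \cite[Lemma 2.1]{LWW}; see also \cite{MN92}. For the others, write $x=x_0+(1+t)\bar w_0(x_0)$, so that $\bar w=\bar w_0(x_0)$ and $\bar w_x=\bar w_0'/(1+(1+t)\bar w_0')$. This gives both pointwise bounds on $\bar w_x$, since $x_0\le-c_-t/2+C$ in the region of the last claim.

If $|x_0|\le t^{1/4}$, then $|\bar w-x/t|\le Ct^{-3/4}$. If $\pm x_0\ge t^{1/4}$, then both $\bar w$ and $w^r$ are within $C_*t^{-3/4}$ of $w_\pm$. This proves the $L^\infty$ bound. Finally, $\bar w_x\le w^r_x$ in the fan and the two functions have the same integral. Hence $\|\bar w_x-w^r_x\|_{L^1}\le4\|\bar w-w^r\|_{L^\infty}$.
\end{proof}

Let $W=(\phi,\psi,\zeta)=U-\bar U$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. Our starting point is the following result.

\begin{lemma}[{\cite[Theorem 1.1 and Proposition 3.1]{LWW}}]\label{LWW}
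If $\varepsilon+\|W_0\|_{H^2}$ is small, then \eqref{ns}--\eqref{data} has a unique global solution with $W\in C([0,\infty);H^2)$. Its density and temperature are bounded between positive constants depending only on $U_\pm$. Moreover, $\|W(t)\|_{L^\infty}\to0$ as $t\to\infty$, and
\begin{equation}\label{en}
\sup_{t\ge0}\|W\|_{H^2}^2+\int_0^\infty\big(\|\na\phi\|_{H^1}^2+\|\na(\psi,\zeta)\|_{H^2}^2\big)dt\le\chi^2:=C\big(\|W_0\|_{H^2}^2+\varepsilon^{1/8}\big).
\end{equation}
\end{lemma}

We take $\varepsilon_0$ so small that $\chi\le1/2$, and reduce it once more in Section~\ref{s4}.

\medskip
\noindent\textbf{Notation.} We write $\av f$ for the average of $f$ over $\mathbb T^2$, and $[F](x)=F(x+1)-F(x)$. The symbol $\varphi_T$ denotes a standard mollifier supported in $[-T,T]$. We use the weak maximum principle in the following form. Let $b$ be bounded between positive constants, let $M\ge\sup Z(t_0)$ and $\Lambda\ge0$, and let $Z$ be bounded. If $Z_t-(bZ_x)_x\le C|Z_x|+\Lambda(t)$ a.e.\ on $\{Z>M\}$, then $Z(t)\le M+\int_{t_0}^t\Lambda$. For this, and for the solvability of the scalar equations below, see \cite{LSU}.

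\section{A Priori Estimates}\label{s3}

Define
\begin{gather*}
a(t)=\|W\|_{L^\infty},\qquad G(t)^2=\sup_x\av{|\na W|^2},\qquad G_2(t)^2=\sup_x\av{|\na^2(\psi,\zeta)|^2},\\
\cR(t)=aG+G^2+G_2+a(1+t)^{-1}+(1+t)^{-1-4\delta},\\
A=A(T)=T^{-1/2}+\sup_{T/8\le t\le T}a(t),\qquad\cI(T)=\log T+\int_0^T(\cR+a^3)\,dt .
\end{gather*}
Then $A(T)\to0$. Sobolev's inequality on $\Omega$ gives
\begin{equation}\label{sob}
G^2\le2\|\na W\|\|\na^2W\|,\qquad G_2^2\le2\|\na^2W\|\|\na^3(\psi,\zeta)\|,\qquad a^2\le C\chi\|\na W\|_{H^1}.
\end{equation}
In particular, $\int_0^\infty a^4dt\le C\chi^4$ and $\cI(T)\le CT$.

Subtracting the Euler equations for $\bar U$ from \eqref{ns} yields
\begin{equation}\label{per}
\begin{cases}
D\phi+\bar\rho\dv\psi=f_1,\\
D\psi+R\bar\theta\bar\rho^{-1}\na\phi+R\na\zeta-\bar\rho^{-1}L\psi=f_2,\\
c_vD\zeta+R\bar\theta\dv\psi-\kappa\bar\rho^{-1}\Delta\zeta=f_3,
\end{cases}
\end{equation}
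where $D=\pa_t+\bar u_1\pa_x$, $L=\mu\Delta+(\mu+\lambda)\na\dv$, and
\begin{align*}
f_1&=-\psi\cdot\na\rho-\phi\dv u,\\
f_2&=-\psi\cdot\na u-R(\theta/\rho-\bar\theta/\bar\rho)\na\rho+(\rho^{-1}-\bar\rho^{-1})L\psi+\rho^{-1}L\bar u,\\
f_3&=-c_v\psi\cdot\na\theta-R\zeta\dv u+\kappa(\rho^{-1}-\bar\rho^{-1})\Delta\zeta+\rho^{-1}(\kappa\bar\theta_{xx}+\mathcal T:\na u).
\end{align*}

\begin{proposition}\label{prop}
Let $W_0\in L^p$ with $1\le p\le2$. For $T$ large,
\begin{gather}
a(T)\le C\chi^{1/4}A+CA^{1+\delta}+C_*\big(T^{-\frac1{2p}}+T^{-\frac12}\cI(T)\big),\label{P1}\\
\int_{T/2}^T(\cR+a^3)\,dt\le C\sqrt T\,A\big(A^{2\delta}+\|a\|_{L^4(T/2,T)}^2\big).\label{P2}
\end{gather}
\end{proposition}

The proof is divided into seven lemmas. The first shows that derivatives are smaller than $A$ by a positive power.

\begin{lemma}\label{l1}
For $T$ large,
\[
\sup_{[T/2,T]}\big(G+\|\na^2W\|\big)+\|\cR\|_{L^2(T/2,T)}\le CA^{1+2\delta},\qquad\int_{T/2}^TG^2dt\le CA\min\{\chi,AT^{1/3}\}.
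\]
\end{lemma}

\begin{proof}
Let $t\in[T/8,T]$, and recall that $a\le A$ and $T^{-1}\le A^2$. Put
\begin{gather*}
\cD=\|\na^2W\|^2+\|\na^3(\psi,\zeta)\|^2,\qquad\mathcal F=A^2\|\na W\|^2+T^{-2},\\
\mathcal N=A^{1/3}\cD^{1/2}+T^{-1}\|\na W\|+T^{-1-4\delta}.
\end{gather*}
We use the interpolation inequalities
\[
\|\na W\|_{L^4}^2\le Ca\|\na^2W\|,\quad\|\na^2(\psi,\zeta)\|_{L^4}\le C\cD^{1/2},\quad\|\na\psi\|_{L^\infty}\le C(a+a^{1/3}\cD^{1/3}).
\]
The last one comes from $\na^2\psi\in L^6$ and Morrey's inequality. By \eqref{en}, it implies $\|\na\psi\|_{L^\infty}\|\na^2W\|\le C\mathcal N$. Together with Lemma~\ref{prof}, these inequalities give, for $f=(f_1,f_2,f_3)$,
\[
\|f\|\le C(A\cD^{1/2}+\mathcal F^{1/2}),\qquad\|\na f\|+\|\na^2f_1+\psi\cdot\na\na^2\phi\|\le C\mathcal N .
\]
Define
\[
\cE_j=\frac12\int\Big(\frac{R\bar\theta}{\bar\rho}|\na^j\phi|^2+\bar\rho|\na^j\psi|^2+\frac{c_v\bar\rho}{\bar\theta}|\na^j\zeta|^2\Big)\quad(j=1,2),\qquad\cE_3=\sum_k\int\pa_k\psi\cdot\na\pa_k\phi .
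\]
Differentiate \eqref{per} $j$ times. The weights in $\cE_j$ symmetrize the first-order part, and each derivative falling on a coefficient gives a factor $O(T^{-1})$. Integrate by parts once in the terms containing $f$ if $j=1$, and in those containing $f_2$, $f_3$ or $\psi\cdot\na\na^2\phi$ if $j=2$. For $\cE_3$, use the first two equations of \eqref{per}, differentiated once. We obtain
\begin{align}
\cE_1'+C^{-1}\|\na^2(\psi,\zeta)\|^2&\le C\|f\|(\cD^{1/2}+T^{-1})+CT^{-1}\|\na W\|_{H^1}^2,\notag\\
\cE_2'+C^{-1}\|\na^3(\psi,\zeta)\|^2&\le C\mathcal N\cD^{1/2}\le CA^{8\delta}(\cD+\mathcal F),\label{E2}\\
\cE_3'+C^{-1}\|\na^2\phi\|^2&\le C\|\na^2(\psi,\zeta)\|_{H^1}^2+C\mathcal N^2.\notag
\end{align}
As usual, these computations are justified by Friedrichs mollification.

For a small fixed $\vartheta>0$, the functional $\cE=\cE_1+\cE_2+\vartheta\cE_3$ is equivalent to $\|\na W\|_{H^1}^2$, and $\cE'+C^{-1}\cD\le C\mathcal F$. By \eqref{en}, $\int_{T/8}^T\mathcal F\le CA^2$, and $\cE\le C/T$ at some time in $[T/8,T/4]$. Hence
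\[
\sup_{[T/4,T]}\|\na W\|_{H^1}^2+\int_{T/4}^T\cD\,dt\le CA^2 .
\]
In particular, $\cE_2\le CA^4$ at some time in $[T/4,T/2]$. Integrating \eqref{E2} from that time gives
\[
\sup_{[T/2,T]}\|\na^2W\|^2+\int_{T/2}^T\|\na^3(\psi,\zeta)\|^2dt\le CA^{2+8\delta}.
\]
By \eqref{sob}, we get $\int_{T/2}^TG^2\le C\chi A$ and the first claim.

Finally, interpolation in $x$ for $\pa_xW$, and Poincar\'e's inequality for the transverse derivatives, give $G\le Ca^{1/3}\|\na^2W\|^{2/3}+C\|\na^2W\|$. H\"older's inequality in time then yields $\int_{T/2}^TG^2\le CA^2T^{1/3}$.
\end{proof}

Next we average over $\mathbb T^2$. The entropy $s=c_v\ln(\theta/\theta_-)-R\ln(\rho/\rho_-)$ vanishes on $\bar U$ and satisfies
\[
(\rho s)_t+\dv(\rho us)=\kappa\Delta\ln\theta+\sigma,\qquad\sigma=\frac{\mathcal T:\na u}\theta+\frac{\kappa|\na\theta|^2}{\theta^2}.
\]
We have
\begin{equation}\label{sig}
\|\av\sigma\|_{L^1}\le C\big(\|\na W\|^2+(1+t)^{-1}\big),\qquad\|\av\sigma\|_{L^\infty}\le C\big(G^2+(1+t)^{-2}\big).
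\end{equation}
Let $\mathbf u=(\rho,\rho u_1,\rho s)$, with flux $\mathbf f(\mathbf u)=(\rho u_1,\rho u_1^2+P,\rho u_1s)$. Put $\bv=\av{\mathbf u}-\bar{\mathbf u}$, and let $n=\av{\rho s}$ be its third component. Then
\begin{equation}\label{v}
\bv_t+(J\bv+Q-\bd-\br)_x=\av\sigma\mathbf e_3,
\end{equation}
where
\begin{gather*}
J=\mathbf f'(\bar{\mathbf u}),\qquad Q=\mathbf f(\bar{\mathbf u}+\bv)-\mathbf f(\bar{\mathbf u})-J\bv,\\
\bd=\big(0,\nu\av{u_1}_x,\kappa\av{\ln\theta}_x\big),\qquad\br=\mathbf f(\av{\mathbf u})-\av{\mathbf f(\mathbf u)}.
\end{gather*}
Taylor's formula and Poincar\'e's inequality on $\mathbb T^2$ give $\br=O(G^2)$. We define primitives $\bV$ and $\Pi_j$, for $j=2,3$, by
\begin{align*}
\bV_x&=\bv,&\bV_t&=-J\bv-Q+\bd+\br+\mathbf e_3\int_{-\infty}^x\av\sigma,\\
\Pi_{j,x}&=\av{\rho u_j},&\Pi_{j,t}&=-\av{\rho u_1u_j}+\mu\av{u_j}_x .
\end{align*}

Let $\iota_1=-1$ and $\iota_3=1$. For $i=1,3$, the matrix $J$ has the eigenvalue and left eigenvector
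\[
\lambda_i=\bar u_1+\iota_i\bar c,\qquad l_i=\big(\iota_i\bar c-\bar u_1,\ 1,\ \iota_i(\gamma-1)\bar\theta/\bar c\big).
\]
Note that $\lambda_3=\bar w$. Put $z_i=l_i\cdot\bv$ and $z_i^\perp=(z_{4-i},n)$. With $\varpi=R\bar\theta\av\phi+R\bar\rho\av\zeta$, we have
\begin{equation}\label{lin}
z_i=\bar\rho\av{\psi_1}+\iota_i\frac\varpi{\bar c}+O(a^2),\qquad n=\bar\rho\Big(c_v\frac{\av\zeta}{\bar\theta}-R\frac{\av\phi}{\bar\rho}\Big)+O(a^2).
\end{equation}
These formulas may be differentiated in $x$ with coefficients frozen, up to errors $O(\cR)$.

Set $\alpha=\kappa/c_p$, $b=\nu_*/(2\bar\rho)$, $k=(\gamma+1)/(8\bar\rho)$, $\varrho=\av\rho$ and $\tilde u=\av{\rho u_1}/\varrho$. We use the operators
\[
\cL_i=\pa_t+\lambda_i\pa_x-b\pa_x^2,\qquad\cP_\alpha F=F_t+\tilde uF_x-\alpha(F_x/\varrho)_x,
\]
and $\cP_\mu$, defined in the same way. The correctors are
\[
K_i=-\frac{\iota_i\nu_*}{2\bar c}\av{\psi_1}-\frac{(\gamma-1)\kappa}{\bar c^2}\av\zeta\quad(i=1,3),\qquad K_2=\frac\alpha{\bar\theta}\av{\psi_1}+H(\bar w),
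\]
where $H'(w)=\kappa\theta'(w)/(c(w)\theta(w))$ along \eqref{curve}. All three are bounded, with $K_x=O(G+\bar w_x)$ and $K_{xx}=O(\cR)$. They do not contain $\phi$, which is why $H^2$ regularity suffices.

\begin{lemma}\label{l2}
For $i=1,3$ and $j=2,3$,
\begin{gather}
l_i\cdot\bd+\cL_iK_i=bz_{i,x}+O(\cR+\bar w_x),\qquad l_i\cdot Q=kz_i^2+O(|\bv||z_i^\perp|+a^3),\label{ac}\\
\cP_\alpha(V_3+K_2)=\int_{-\infty}^x\av\sigma+O(\cR),\qquad\cP_\mu\Pi_j=O(\cR).\label{ent}
\end{gather}
\end{lemma}

\begin{proof}
In this proof, $\equiv$ means equality up to $O(\cR)$. Averaging \eqref{per} gives
\[
D\av{\psi_1}\equiv-\varpi_x/\bar\rho,\qquad D\av\zeta\equiv-(\gamma-1)\bar\theta\av{\psi_1}_x .
\]
Therefore
\begin{align*}
\cL_iK_i&\equiv\frac{\iota_i\nu_*}{2\bar\rho\bar c}\varpi_x+\Big(\frac{(\gamma-1)^2\kappa}{\gamma R}-\frac{\nu_*}2\Big)\av{\psi_1}_x-\frac{\iota_i(\gamma-1)\kappa}{\bar c}\av\zeta_x,\\
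l_i\cdot\bd&\equiv\nu\av{\psi_1}_x+\frac{\iota_i(\gamma-1)\kappa}{\bar c}\av\zeta_x+O(\bar w_x).
\end{align*}
Adding these and using \eqref{lin} proves the first formula in \eqref{ac}.

If $z_i^\perp=0$, then $\bv=\frac{\iota_iz_i}{2\bar c}(1,\lambda_i,0)$. In that case the quadratic part of $Q$ is $\big(0,\frac{z_i^2}{4\bar\rho}+\frac{(\gamma-1)z_i^2}{8\bar\rho},0\big)$, which gives the second formula.

For \eqref{ent}, note that $V_{3,t}+\tilde uV_{3,x}\equiv\kappa\av{\ln\theta}_x+\int_{-\infty}^x\av\sigma$. By \eqref{lin},
\[
\kappa\av{\ln\theta}_x\equiv\alpha\Big(\frac n\varrho\Big)_x+\frac{\alpha\varpi_x}{\bar\rho\bar\theta}+\kappa(\ln\bar\theta)_x .
\]
Since $D\bar w=-\bar c\,\bar w_x$, the term $\cP_\alpha K_2$ cancels the last two terms. Finally, $\av{\rho u_1u_j}\equiv\tilde u\av{\rho u_j}$ and $(\av{\rho u_j}/\varrho)_x\equiv\av{u_j}_x$.
\end{proof}

Poincar\'e's inequality gives $\|W-\av W\|_{L^\infty}\le C\|\na^2W\|$. Hence Lemma~\ref{l1} shows that, at time $T$,
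\begin{equation}\label{rec}
W=\av W,\quad n=[V_3+K_2],\quad\av{\rho u_j}=[\Pi_j]\qquad\text{up to errors }O(A^{1+2\delta}).
\end{equation}
We first estimate the entropy and the transverse velocities. Let $\cS(t,\tau)$ be the solution operator of $\cP_\alpha F=0$ or of $\cP_\mu F=0$.

\begin{lemma}\label{l3}
If $|F(x)-F(\tilde x)|\le|x-\tilde x|^\beta$ for all $x\ne\tilde x$, with $0\le\beta\le1$, then
\begin{equation}\label{smooth}
\|\pa_x\cS(t,\tau)F\|_{L^\infty}\le C(t-\tau)^{(\beta-1)/2}.
\end{equation}
Moreover, for $T$ large and $j=2,3$,
\[
\|(n,\av{\rho u_j})(T)\|_{L^\infty}\le C\chi A+CA^{1+\delta}+C_*\big(T^{-\frac1{2p}}+T^{-\frac12}\cI(T)\big).
\]
\end{lemma}

\begin{proof}
In a mass coordinate $y$, defined by $y_x=\varrho$ and $y_t=-\varrho\tilde u$, we have $\cP_\alpha=\pa_t-\alpha\varrho\,\pa_y^2$. The difference $F(t,y)-F(t,\tilde y)$ of a solution satisfies
\[
Z_t=\alpha\varrho(t,y)Z_{yy}+\alpha\varrho(t,\tilde y)Z_{\tilde y\tilde y}\quad\text{in }y>\tilde y,
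\]
and vanishes on $y=\tilde y$. Let $\Gamma$ solve $\Gamma_t=2\alpha(\inf\varrho)\Gamma_{rr}$ on $r>0$, with $\Gamma(t,0)=0$ and $\Gamma(\tau,r)=Cr^\beta$. It is concave in $r$, so $\Gamma(t,y-\tilde y)$ is a supersolution. Thus $|F_y|\le\Gamma_r(t,0)$, and \eqref{smooth} follows by scaling.

Together with the maximum principle, \eqref{smooth} gives
\[
\|[\cS(t,\tau)F]\|_{L^\infty}\le C\min\big\{(1+t-\tau)^{-1/2}\|F\|_{L^\infty},\ \|F_x\|_{L^\infty}\big\}.
\]
Apply Duhamel's formula to \eqref{ent}. The initial data contribute $C_*T^{-1/(2p)}$ to $[V_3+K_2](T)$, by \eqref{smooth} with $\beta=1-1/p$ and $\beta=0$. By \eqref{sig}, the sources on $[0,T/2]$ contribute $CT^{-1/2}\cI(T)$. Those on $[T/2,T]$ contribute at most
\begin{equation}\label{late}
C\sqrt{\log T}\,\|\cR\|_{L^2(T/2,T)}+C\int_{T/2}^TG^2dt+CT^{-1}.
\end{equation}
If $A^{-8}\ge T/2$, then \eqref{late} is at most $CA^{1+\delta}+C\chi A$, by Lemma~\ref{l1}.

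If $A^{-8}<T/2$, start Duhamel's formula at $T-A^{-8}$ instead. At that time $(V_3+K_2)_x$ is bounded in $L^2$, so the data contribute $CA^2$, by \eqref{smooth} with $\beta=1/2$. In \eqref{late}, $\log T$ is replaced by $\log(1/A)$, and the same bound follows.

The argument for $\Pi_j$ is the same, without $\sigma$. We conclude by \eqref{rec}.
\end{proof}

For the acoustic fields we need to control $z_i^\perp$ along the $i$-characteristics. With $\Upsilon(z)=z-1-\ln z$, let
\[
\eta=\tfrac12\rho|\psi|^2+R\rho\bar\theta\,\Upsilon(\bar\rho/\rho)+c_v\rho\bar\theta\,\Upsilon(\theta/\bar\theta),\qquad N_1=\int_x^\infty\av\eta,\qquad N_3=\int_{-\infty}^x\av\eta .
\]

\begin{lemma}\label{l4}
For $i=1,3$ we have $0\le N_i\le C\chi^2$, $|N_{i,x}|\le Ca^2$ and
\[
\cL_iN_i\ge C^{-1}|z_i^\perp|^2-C\big(a^3+\cR+\|\na W\|^2+\chi^2(1+t)^{-1}\big).
\]
\end{lemma}

\begin{proof}
The first two bounds are clear. The relative entropy identity (cf.\ the proof of \cite[Lemma 3.1]{LWW}) reads
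\[
\eta_t+\dv\big(u\eta+(P-\bar P)\psi\big)=\psi\cdot\dv\mathcal T+\frac\zeta\theta\big(\kappa\Delta\theta+\mathcal T:\na u\big)+O(\bar w_x|W|^2).
\]
Integrate it over a half-cylinder, and integrate $\psi\cdot L\psi$ and $\zeta\Delta\zeta/\theta$ by parts. The boundary terms are $O(aG)$. The profile terms are controlled by $\|\bar U_{xx}\|_{L^1}+\|\bar w_x\|^2\le C(1+t)^{-1}$. Since also $N_{i,xx}=O(\cR)$, we get
\[
\cL_iN_i=\av{\bar c\,\eta-\iota_i(P-\bar P)\psi_1}+O\big(a^3+\cR+\|\na W\|^2+\chi^2(1+t)^{-1}\big).
\]
By Taylor's formula, the averaged expression equals
\[
\frac{\bar c}{2\bar\rho}\Big(\bar\rho\psi_1-\iota_i\frac{P-\bar P}{\bar c}\Big)^2+\frac{\bar c\bar\rho\bar\theta}{2c_p}s^2+\frac{\bar c\bar\rho}2(\psi_2^2+\psi_3^2)+O(a^3).
\]
Jensen's inequality and \eqref{lin} complete the proof.
\end{proof}

\begin{lemma}\label{l5}
Let $\omega=T^{1-1/p}+\cI(T)$, with $T\ge2$. For $0\le t\le T$ and every interval $I$ of length at most $T$, we have $|\int_I\bv(t)\,dx|\le C_*\omega$. If $p=1$, then also $\|\bV(T)\|_{L^\infty}\le C_*\cI(T)$.
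\end{lemma}

\begin{proof}
In this proof all constants are of type $C_*$. Let $\bV^0=\varphi_T*\bV(0)$ and $\bY=\bV-\bV^0$. By H\"older's inequality,
\[
\|\bY(0)\|_{L^\infty}+T\|\bV^0_x\|_{W^{1,\infty}}\le C_*T^{1-1/p}.
\]
If $p=1$, then $\bV^0$ is also bounded. So it suffices to bound $Y(t)=\|\bY(t)\|_{L^\infty}$, which is finite, by $C_*\omega$. Put
\[
\Lambda=\cR+a^3+\|\na W\|^2+(1+t)^{-1}+T^{-1/p},\qquad\Lambda_0=(1+t)^{-1-4\delta}+a(1+t)^{-1}.
\]
Then $\int_0^T\Lambda\le C_*\omega$. Also $\int_0^\infty\Lambda_0<\infty$, because $a\in L^4(0,\infty)$.

Let $Z_2=Y_3+K_2$, and $Z_i=l_i\cdot\bY+K_i$ for $i=1,3$. Lemma~\ref{l2} and the identity $l_{i,t}=-\bar w\,l_{i,x}$ give $\cP_\alpha Z_2=O(\Lambda)$ and
\[
\cL_iZ_i=(\lambda_i-\bar w)\,l_{i,x}\cdot\bY-l_i\cdot Q+O(\Lambda+\Lambda_0Y).
\]
We have $|Q|\le C(a|z_i|+|z_i^\perp|^2)$ and $a|z_i-Z_{i,x}|\le C_*(\Lambda+\Lambda_0Y)$. By Lemma~\ref{l4}, for a large constant $C_1$ the functions $\mathcal Z=\pm Z_i-C_1N_i$ satisfy
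\begin{equation}\label{Z}
\cL_i\mathcal Z\le Ca|\mathcal Z_x|+C|\lambda_i-\bar w|\,\bar w_x|\bY|+C_*(\Lambda+\Lambda_0Y).
\end{equation}
The middle term vanishes for $i=3$. Fix $t_1\le T$. The maximum principle gives
\[
|Z_2|+|Z_3|\le M:=C_*\Big(\omega+\int_0^{t_1}\Lambda_0Y\,dt\Big)\qquad\text{on }[0,t_1].
\]

Now let $i=1$. Where $\mathcal Z\ge0$ we have $|\bY|\le C(\mathcal Z+M)$. Put $\tilde{\mathcal Z}=e^{C_2(\bar w-w_-)}(\mathcal Z+M)$. Since $(\pa_t+\lambda_1\pa_x)\bar w=-2\bar c\,\bar w_x$, the weight absorbs the middle term of \eqref{Z} if $C_2$ is large. Thus
\[
\cL_1\tilde{\mathcal Z}\le C|\tilde{\mathcal Z}_x|+C_*\big(\Lambda+\Lambda_0(Y+M)\big)\qquad\text{where }\tilde{\mathcal Z}>e^{C_2(w_+-w_-)}M .
\]
Hence $|Z_1|\le C_*M$ on $[0,t_1]$, and so $Y(t_1)\le C_*M$. Gronwall's inequality finishes the proof.
\end{proof}

It remains to pass from this bound to a bound on $z_i$. Fix $i\in\{1,3\}$, drop the index, and let $T/2\le t\le T$. By \eqref{v},
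\[
z_t+\big(\lambda_iz+l\cdot(Q-\bd-\br)\big)_x=h:=l_t\cdot\bv+l_x\cdot(J\bv+Q-\bd-\br)+(l\cdot\mathbf e_3)\av\sigma .
\]
The function $h$ is integrable in $x$, and
\begin{equation}\label{h}
|h|\le C(\bar w_x|\bv|+G^2+T^{-2}).
\end{equation}
Put $g=\int_{-\infty}^xh$. Define $\Phi$ by $(\Phi-K)_x=z$ and $(\Phi-K)_t=g-\lambda_iz-l\cdot(Q-\bd-\br)$. Lemma~\ref{l1} gives $|\Phi_x|\le CA$ and $z=[\Phi]+O(A^{1+2\delta})$. By \eqref{ac},
\begin{equation}\label{HJ}
\cL\Phi+k\Phi_x^2=g+f,\qquad|f|\le C\big(|\bv||z^\perp|+a^3+\cR+T^{-1}\big).
\end{equation}

We compare $\Phi$ with solutions of the exact equation
\begin{equation}\label{HJ0}
\cL\Psi+k\Psi_x^2=g
\end{equation}
on intervals $[t_1,t_2]\subset[T/2,T]$. The slope $\xi=\Psi_x$ satisfies
\begin{equation}\label{xi}
\mathcal M\xi=h-\lambda_{i,x}\xi-k_x\xi^2+b_x\xi_x,\qquad\mathcal M:=\cL+2k\xi\pa_x .
\end{equation}
Choose $C_0$ with $|\lambda_{i,x}|+|k_x|\le C_0/T$. As long as $|\xi|\le1$, the maximum principle gives $|\xi|\le S_\Psi(t)$, where
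\[
S_\Psi'=C_0S_\Psi/T+\|h\|_{L^\infty},\qquad S_\Psi(t_1)=\|\Psi_x(t_1)\|_{L^\infty}.
\]
By \eqref{h} and Lemma~\ref{l1}, $\int_{T/2}^T\|h\|_{L^\infty}\le CA$. So, for $T$ large, data of slope $O(A)$ give solutions of slope $O(A)$ up to time $T$. We only consider such solutions.

\begin{lemma}\label{l6}
Let $\Psi$ and $\tilde\Psi$ solve \eqref{HJ0} on $[t_1,t_2]$, with $|\Psi-\tilde\Psi|\le e$ at time $t_1$. Then
\[
\|\Psi_x(t_2)\|_{L^\infty}\le S_{\tilde\Psi}(t_2)+\frac{C\,\mathfrak g(e)}{\sqrt{t_2-t_1}},\qquad\mathfrak g(e):=\min\{e,\sqrt e\}.
\]
\end{lemma}

\begin{proof}
Let $E=\Psi-\tilde\Psi$ and $X=(|\xi|-S_{\tilde\Psi})_+$. Then $|E|\le e$, $X\le|E_x|$ and $\mathcal ME=kE_x^2$. On $\{X>0\}$, equation \eqref{xi} gives
\[
\mathcal MX^2\le2X\big(C_0X/T+|b_x||\xi_x|\big)-2b\xi_x^2\le CX^2/T .
\]
Therefore $\mathcal M\big((t-t_1)X^2\big)\le CE_x^2$. For a large $C_1$, the function $(t-t_1)X^2-C_1E$ is a subsolution, and so $(t_2-t_1)X^2\le2C_1e$.

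If $e$ is below a fixed constant, then $\mathcal ME^2=2(kE-b)E_x^2\le-bE_x^2$. In that case $(t-t_1)X^2+C_1E^2$ is a subsolution, and $(t_2-t_1)X^2\le C_1e^2$.
\end{proof}

\begin{lemma}\label{l7}
For $T$ large, $i=1,3$ and $\omega$ as in Lemma~\ref{l5},
\[
\|z_i(T)\|_{L^\infty}\le C\chi^{1/4}B+CA^{1+\delta}+C_*\sqrt{\omega/T}
\]
in each of the following two cases:

{\rm(I)} $B=A$;

{\rm(II)} $A^{1+\delta}\le T^{-1/2}$ and $B=T^{-1/2}+\sup\{|\bv(t,x)|:T/2\le t\le T,\ |x-u_{1-}t|\ge T^{2/3}\}$.
\end{lemma}

\begin{proof}
Let $\ell=0$ in case (I) and $\ell=T^{2/3}$ in case (II). We call $\{|x-u_{1-}t|<\ell\}$ the strip. In case (II) we have $A^2T^{1/3}\le T^{-1/2}$.

\emph{Step 1. The error on one time interval.} Let $\Psi$ solve \eqref{HJ0} with $\Psi(t_1)=\Phi(t_1)$, and let $t_2-t_1\le\tau\le T$. Put $r=B\sqrt\tau$. We claim that $|\Phi-\Psi|\le e(\tau)$ at time $t_2$, where
\begin{multline}\label{e}
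e(\tau)=C\Big(\min\{r^2,\ r\sqrt{\chi(1+r)}\}+\min\{A\sqrt\tau,A^3\tau\}\\
+A^{1+2\delta}\sqrt\tau+\frac\tau T+A^2\min\{\tau,\ell\}\Big).
\end{multline}
The difference solves $\tilde\cL(\Phi-\Psi)=f$ with zero data, where $\tilde\cL=\cL+k(\Phi_x+\Psi_x)\pa_x$. By \eqref{HJ},
\[
|f|\le C(a^3+\cR+T^{-1})+CB\min\{B,|z^\perp|\}+CA^2\mathbf 1_{\rm strip}.
\]
We give a nonnegative supersolution for each of the three terms.

For the first term we integrate in time. By \eqref{sob} and Lemma~\ref{l1},
\[
e_1:=\int_{t_1}^{t_2}(Aa^2+\cR)\,dt\le C\min\{\chi^2A\sqrt\tau,A^3\tau\}+CA^{1+2\delta}\sqrt\tau .
\]
For $T$ large, this also gives $e_1\le\chi(1+Cr)$ in both cases.

The second term contributes at most $Cr^2$, again by integration in time. It is also bounded by $CB(\vartheta+\vartheta^{-1}|z^\perp|^2)$ for every $\vartheta>0$. By Lemma~\ref{l4}, a supersolution is
\[
CB\Big(\vartheta(t-t_1)+\vartheta^{-1}N+C\vartheta^{-1}\int_{t_1}^t\big(Aa^2+\cR+\|\na W\|^2+\chi^2T^{-1}\big)\Big).
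\]
It is at most $CB(\vartheta\tau+\vartheta^{-1}(\chi+e_1))$. Optimizing in $\vartheta$ gives $Cr\sqrt{\chi(1+r)}$.

The third term contributes at most $CA^2\tau$. Let $\varphi$ be a cutoff with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\tilde N=4\ell+\iota_i\int_{-\infty}^{x-u_{1-}t}\varphi(y/\ell)\,dy$. On the support of $\tilde N_x$, the drift of $\tilde\cL$ is $u_{1-}+\iota_ic_-+o(1)$, by Lemma~\ref{prof}. Hence $\tilde\cL\tilde N\ge C^{-1}\mathbf 1_{\rm strip}-C/\ell$. Since $\tau/\ell\le\ell$, the third term contributes at most $CA^2\ell$. This proves the claim.

\emph{Step 2. Summation of the errors.} For any dyadic sequence $\tau_j$ in $[1,T]$,
\begin{equation}\label{sum}
\sum_j\frac{\mathfrak g(e(\tau_j))}{\sqrt{\tau_j}}\le C\big(\chi^{1/4}B+A^{1+\delta}+T^{-1/2}\big).
\end{equation}
Indeed, $\mathfrak g$ is concave and hence subadditive, so the five terms of \eqref{e} can be treated separately. For the second we use $\mathfrak g(e)\le e^{3/4}$. Up to constants, their contributions to $\mathfrak g(e(\tau))/\sqrt\tau$ are
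\begin{gather*}
\chi^{1/4}B\min\{r^{1/2},r^{-1/4}\},\qquad\min\{A^{3/4}\tau^{-1/8},A^{9/4}\tau^{1/4}\},\\
\min\{A^{1+2\delta},A^{1/2}\tau^{-1/4}\},\qquad\sqrt\tau/T,\qquad A^2\min\{\sqrt\tau,\ell/\sqrt\tau\}.
\end{gather*}
Their dyadic sums are bounded by constants times $\chi^{1/4}B$, $A^{5/4}$, $A^{1+2\delta}\log(1/A)$, $T^{-1/2}$ and $A^2\sqrt\ell$, respectively.

\emph{Step 3. Iteration.} Put $\tau_j=2^{-j}\chi T$ and $t_j=T-\tau_j$ for $0\le j\le j_*$, where $1\le\tau_{j_*}<2$. Put also $t_{j_*+1}=T$. Let $\Psi^j$ solve \eqref{HJ0} with data $\Phi(t_j)$ at time $t_j$. Let $\Psi^{-1}$ solve it with data $\varphi_T*\Phi(t_0)$ at time $t_0$. Write $S_j=\|\Psi^{j-1}_x(t_j)\|_{L^\infty}$.

Since $l$ has bounded variation, Lemma~\ref{l5} shows that $\Phi(t_0)$ oscillates by at most $C_*\omega$ on intervals of length $T$. Thus $S_0\le C_*\omega/T$, and $|\Psi^0-\Psi^{-1}|\le C_*\omega$ at time $t_0$. For $j\ge1$, Step 1 gives $|\Psi^j-\Psi^{j-1}|\le e(\tau_j)$ at time $t_j$.

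Apply Lemma~\ref{l6} to the pair $\Psi^j,\Psi^{j-1}$ on $[t_j,t_{j+1}]$, for $j=0,\dots,j_*$. The growth factors $e^{C_0(t_{j+1}-t_j)/T}$ have bounded product, and $\omega\le CT$. Hence
\[
S_{j_*+1}\le C_*\sqrt{\omega/T}+C\int_{t_0}^T\|h\|_{L^\infty}dt+C\sum_{j=1}^{j_*}\frac{\mathfrak g(e(\tau_j))}{\sqrt{\tau_j}} .
\]
The integral is at most $C\chi B+C_*T^{-1/2}$. This follows from \eqref{h} and Lemma~\ref{l1}, because $T-t_0=\chi T$ and $\bar w_x\le C_*T^{-4}$ on the strip. Finally,
\[
|[\Phi](T)|\le S_{j_*+1}+2e(2),\qquad e(2)\le CA^{1+2\delta}.
\]
The lemma now follows from \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By \eqref{lin} and \eqref{rec},
\[
a(T)\le C\|(z_1,z_3,n,\av{\rho u_2},\av{\rho u_3})(T)\|_{L^\infty}+CA^{1+2\delta}.
\]
Also $\sqrt{\omega/T}\le T^{-1/(2p)}+T^{-1/2}\cI(T)$. So \eqref{P1} follows from Lemma~\ref{l3} and case (I) of Lemma~\ref{l7}. Estimate \eqref{P2} follows from Lemma~\ref{l1} and the Cauchy--Schwarz inequality.
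\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s4}

Here the constants in $O(\cdot)$ are of type $C_*$. It is enough to consider large times. By Lemma~\ref{prof}, we may replace $U^r$ by $\bar U$ in the conclusions.

\medskip
\noindent\textbf{Proof of (i).} Let $\beta=1/(2p)<1/2$ and $M(T)=1+\sup_{t\le T}(1+t)^\beta a(t)$. Then $A(t)\le CM(T)t^{-\beta}$ for $1\le t\le T$. The bracket in \eqref{P2} tends to zero. Summing \eqref{P2} over dyadic intervals therefore gives
\[
\cI(T)=o(1)\,M(T)\,T^{1/2-\beta}.
\]
Substituting this in \eqref{P1}, we obtain
\[
(1+T)^\beta a(T)\le\big(C\chi^{1/4}+o(1)\big)M(T)+C_* .
\]
The constant $C$ does not depend on $p$ or $\varepsilon$. Choose $\varepsilon_0$ so that $C\chi^{1/4}\le1/4$, both here and in \eqref{last} below. Then $M$ is bounded, which proves (i).

\medskip
\noindent\textbf{Proof of (ii).} Now $W_0\in L^p$ for all $p\in[1,2]$, so $A(T)=O(T^{-\beta})$ for every $\beta<1/2$. By \eqref{P2} and Lemma~\ref{l1}, for $T$ large,
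\begin{equation}\label{now}
\int_0^\infty(\cR+a^3)\,dt<\infty,\qquad A^{1+\delta}\le T^{-1/2},\qquad\int_{T/2}^TG^2dt\le CT^{-1/2}.
\end{equation}
Thus $\cI(T)=O(\log T)$, and \eqref{late} is $O(T^{-1/2})$. Duhamel's formula, as in Lemma~\ref{l3}, gives $\av{\rho u_j}(T)=O(T^{-1/2})$ for $j=2,3$.

\emph{Step 1. The entropy source.} By \eqref{curve} and \eqref{m}, the entropy production of the fan is
\[
\sigma^r=\frac{4\gamma R\,\nu_*}{(\gamma+1)^2(c^r)^2}(w^r_x)^2,\qquad\int_{\mathbb R}\sigma^r\,dx=\frac mt .
\]
For $t\ge1$, Lemma~\ref{prof} gives
\[
\|\av\sigma-\sigma^r\|_{L^1}\le C\big(\|\na W\|^2+t^{-1/2}\|\na W\|+a/t\big)+C_*t^{-7/4}.
\]
By \eqref{en}, the integral of the right side over $[1,T]$ is $O(\sqrt{\log T})$. Let $\Theta(\tau)=\int_{-\infty}^x\sigma^r(\tau)$. Since $\Theta_x=O(\tau^{-2})$, the times $\tau\ge\sqrt T$ contribute $O(T^{-1/2})$ to Duhamel's formula, by \eqref{smooth} with $\beta=1$. Hence \eqref{ent}, \eqref{rec} and \eqref{now} give
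\begin{equation}\label{n1}
n(T)=\int_1^{\sqrt T}[\cS(T,\tau)\Theta(\tau)]\,d\tau+O\big(\sqrt{\log T/T}\big).
\end{equation}

\emph{Step 2. Reduction to the heat equation.} We use the mass coordinate
\[
y=\rho_-(x-u_{1-}t)+\int_{-\infty}^x(\bar\rho-\rho_-)+V_1 .
\]
By Lemmas~\ref{prof} and~\ref{l5} and part (i), for $t\ge2$,
\begin{equation}\label{y}
y=\rho_-(x-u_{1-}t)+O(\log t),\qquad\varrho=\rho_-+O(t^{-1/4})\qquad\text{if }x\le w_-t .
\end{equation}
For large $t$, this region contains $\{y\le\rho_-c_-t/2\}$. The function $\Theta_y(\tau)$ is nonnegative and $O(\tau^{-2})$. It has integral $m/\tau$ and is supported in $|y|\le C_*\tau$.

Fix $\tau\in[1,\sqrt T]$. Let $\mathcal K(t,y)$ be the heat kernel of $\pa_t-\alpha\rho_-\pa_y^2$, and put $F(t)=\mathcal K(t-\tau)*\Theta(\tau)$. Then $\cP_\alpha F=\alpha(\rho_--\varrho)F_{yy}$. Let $M_0$ be a large constant of type $C_*$.

For $t\le M_0\tau$ we have $F_{yy}=O(\tau^{-2}(t-\tau)^{-1/2})$. For $t\ge M_0\tau$ we have $F_{yy}=O(\tau^{-1}t^{-1})$ everywhere, and $F_{yy}=O(\tau^{-1}e^{-t/C_*})$ in $y\ge\rho_-c_-t/2$. By \eqref{y}, $\cP_\alpha F=O(\tau^{-1}t^{-5/4})$ for these times. Therefore \eqref{smooth} yields
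\[
\big\|\pa_y\big(\cS(T,\tau)\Theta(\tau)-F(T)\big)\big\|_{L^\infty}\le C\int_\tau^T\frac{\|\cP_\alpha F\|_{L^\infty}}{\sqrt{T-t}}\,dt\le C_*T^{-1/2}\tau^{-5/4}.
\]
Moreover, $F_y(T)=\frac m\tau\mathcal K(T,y)+O(T^{-1})$, by the mean value theorem applied to $\mathcal K$. Integrating in $\tau$, we find
\[
\pa_x\int_1^{\sqrt T}\cS(T,\tau)\Theta(\tau)\,d\tau=\frac m2\log T\ \varrho\,\mathcal K(T,y)+O(T^{-1/2}).
\]
By \eqref{y}, the right side equals $c_p\rho_-\mathcal H+O(T^{-1/2})$; for $x\ge w_-T$, both Gaussians are exponentially small. Since $\mathcal H_x=O(\log T/T)$, \eqref{n1} becomes
\begin{equation}\label{n2}
n(T)=c_p\rho_-\mathcal H(T)+O\big(\sqrt{\log T/T}\big).
\end{equation}

\emph{Step 3. The acoustic fields.} By \eqref{now}, case (II) of Lemma~\ref{l7} applies, with $\omega=O(\log T)$. The function $\mathcal H$ is negligible outside the strip. So \eqref{n2} shows that $\mathsf z(t)=\|(z_1,z_3)(t)\|_{L^\infty}$ satisfies
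\begin{equation}\label{last}
\mathsf z(T)\le C\chi^{1/4}\sup_{T/2\le t\le T}\mathsf z(t)+C_*\sqrt{\log T/T}.
\end{equation}
Since $C\chi^{1/4}\le1/4$, it follows that $\mathsf z(T)=O(\sqrt{\log T/T})$.

By \eqref{lin} and \eqref{rec}, up to errors of this size,
\[
\psi=0,\qquad\frac\zeta{\bar\theta}=-\frac\phi{\bar\rho}=\frac n{c_p\bar\rho}.
\]
We have $\bar U=U_-+O(T^{-3/4})$ for $x\le w_-T$, and $\mathcal H$ is exponentially small elsewhere. Thus \eqref{n2} proves (ii).

\medskip
\noindent\textbf{Proof of (iii).} Let all components of $W_0$ vanish except
\[
\psi_2(0,x)=\vartheta\,(2+x^2)^{-\frac1{2p}}\big/\log(2+x^2),
\]
with $\vartheta>0$ small. Then $W_0\in H^2\cap L^p$. By uniqueness the solution is planar, and in the mass coordinate $u_2$ solves $\pa_tu_2=\pa_y(\mu\rho\,\pa_yu_2)$.

The coefficient $\mu\rho$ is bounded between positive constants. By Aronson's theorem \cite{Ar}, the fundamental solution of this equation is at least $C^{-1}t^{-1/2}e^{-C|y-\tilde y|^2/t}$. At $y=0$ we therefore have
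\[
u_2(t)\ge C^{-1}t^{-1/2}\int_{|\tilde y|\le\sqrt t}u_2(0,\tilde y)\,d\tilde y\ge C_*^{-1}\,t^{-\frac1{2p}}/\log t .
\]
Since $u_2^r=0$, this proves (iii) and completes the proof of Theorem~\ref{thm}.\qed

\end{document}
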